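# Prescribing sign-changing Q-curvature: a conformally invariant maximum principle and applications

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $P$ be the Paneitz operator of a closed manifold of dimension $n\ge5$ with positive scalar curvature and positive $Q$-curvature. We prove a strong maximum principle for $P+V$, $V\ge 0$, under an explicit and conformally invariant bound on $\|V\|_{L^{n/4}}$. From it we derive existence results for conformal metrics whose prescribed $Q$-curvature $f$ changes sign. In dimension five, off the round sphere, every $f$ with $\max f>0$ and $\min f\ge-\lambda\max f$ can be prescribed, where $\lambda>0$ is explicit. We then show by a blow up analysis that on every such manifold the best possible $\lambda$ is finite, in contrast with the theorem of Escobar and Schoen for the scalar curvature. Both results extend to locally conformally flat manifolds of every dimension $n\geq5$.

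## 1 Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge5$. Write $\Delta=-\mathrm{div}\,\nabla$, let $A$ be the Schouten tensor, and set $J=\mathrm{tr}A=\frac{Scal}{2(n-1)}$. The $Q$-curvature and the Paneitz operator are

$$Q=\Delta J-2|A|^2+\frac n2J^2,\qquad Pu=\Delta^2u+\mathrm{div}\big((4A-(n-2)Jg)\nabla u\big)+\frac{n-4}2Qu .$$

Throughout the paper $N=n-4$ and $p=\frac{n+4}{n-4}$. The metric $u^{4/N}g$ has $Q$-curvature $\frac2Nu^{-p}Pu$. Hence, after a scaling, a smooth function $f$ is the $Q$-curvature of a conformal metric exactly when one can solve

$$Pu=f\,u^{p},\qquad u>0\quad\text{on }M. \tag{P}$$

We always assume

$$Scal_g>0,\qquad Q_g>0. \tag{H}$$

A conformal class contains such a metric if and only if its Yamabe constant and its Paneitz operator are positive, see [12], [18]. Under (H), a necessary condition for solving (P) is that $f$ be positive somewhere.

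For the scalar curvature, Escobar and Schoen [9] proved that this condition is also sufficient on every Yamabe positive 3-manifold other than the round sphere. They obtained the same conclusion on non-spherical locally conformally flat manifolds when $f$ is flat enough at a maximum point. Moser's theorem [21] on even functions on $\mathbb S^2$ is of the same kind, and Chen and Li [5] extended the a priori estimates on spheres to functions which change sign. None of these results restricts the size of the negative part of $f$.

For (P), Djadli, Malchiodi and Ould Ahmedou [7] proved index counting theorems of Bahri–Coron type [1] on $\mathbb S^5$ and $\mathbb S^6$. See [16] for higher dimensions and [6], [22] for symmetric functions. Gursky and Malchiodi [13] and Hang and Yang [14] treated general manifolds and constant $f$. In all these works $f$ is positive, and this is what makes the solutions positive. When $f$ changes sign one can still find critical points of the associated functional, see for instance [3], but the known maximum principles say nothing about their sign.

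Our first result supplies this information. Consider the conformal invariants

$$Y=\inf_{\varphi\ne0}\frac{\int|\nabla\varphi|^2+\frac{n-2}2J\varphi^2}{\|\varphi\|^2_{2n/(n-2)}},\qquad Y_4=\inf_{\varphi\neq0}\frac{\int\varphi P\varphi}{\|\varphi\|^2_{p+1}} .$$

Both are positive under (H). Let $S$ be the value of $Y_4$ on the round sphere, and set

$$\eta_n=\frac{16\,n\,(n-4)^3}{(n-2)^3\,(n^3-10n^2+28n+8)} .$$

**Theorem 1.1** *Assume (H). Let $V\in L^\infty(M)$ satisfy $V\ge0$ and $\|V\|_{n/4}<\eta_nY^2$. If $u\in C^4(M)$ and $Pu+Vu\ge0$, then either $u>0$ or $u\equiv0$.*

The case $V=0$ is the maximum principle of [13]. We use Theorem 1.1 to prove a fourth order version of the theorem of Escobar and Schoen. Define

$$\lambda(g)=\eta_n\,Y^2\,Y_4^{4/N}\,S^{-n/N}.$$

**Theorem 1.2** *Assume (H), that $(M,g)$ is not conformal to the round sphere, and that $n=5$ or $g$ is locally conformally flat. Let $f\in C^\infty(M)$ be positive somewhere, and suppose that its derivatives of order $1,\dots,n-4$ vanish at some absolute maximum point. If*

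$$\min f\ \ge\ -\lambda(g)\max f, \tag{1}$$

*then (P) has a solution.*

For $n=5$ the condition on the derivatives is automatic, so nothing is required of the positive part of $f$. On projective space we obtain the following analogue of Moser's theorem.

**Corollary 1.3** *Every even function $f\in C^\infty(\mathbb S^5)$ with $\max f>0$ and $\min f\ge-\frac1{58}\max f$ is the $Q$-curvature of a conformal metric.*

The index counting theorems of [7] also extend to functions which change sign. For $R>1$ let $\mathcal O_R=\{w\in C^0(M):R^{-1}<w<R\}$.

**Theorem 1.4** *Assume (H), and let $f>0$ be smooth. Suppose that for some $R$ the Leray–Schauder degree $\deg(w-P^{-1}(fw^p),\mathcal O_R,0)$ is defined and nonzero. Then there is $\varepsilon>0$ such that (P) is solvable for $f-b$ whenever $b\ge0$ is smooth and $\|b\|_{n/4}<\varepsilon$.*

The nonvanishing of this degree is what is proved in [7, Theorems 1.8 and 1.9]. By elliptic regularity it may be computed in $C^0$ or in $C^{4,\alpha}$. Note that $f-b$ may be arbitrarily negative.

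In view of [9] and [21], one might expect the bounds on the negative part to be removable. They are not. We call $f\in C^\infty(M)$ *admissible* if it changes sign, $0$ is a regular value, its absolute minima are nondegenerate, and one of the following holds.

i) $n=5$ and $(M,g)$ is not conformal to the round sphere.

ii) $n\ge6$, $(M,g)$ is locally conformally flat and not conformal to the round sphere, and near each critical point $z$ with $f(z)>0$ we have $|\nabla f|\ge c\,\mathrm{dist}(\cdot,z)^{\beta-1}$ and $|\nabla^2f|\le C\,\mathrm{dist}(\cdot,z)^{\beta-2}$, for some $c>0$ and $\beta\ge n-3$.

iii) $(M,g)$ is the round $\mathbb S^5$, and each critical point $z$ with $f(z)>0$ is nondegenerate and has $\Delta f(z)\neq0$.

**Theorem 1.5** *Assume (H). Let $f$ be admissible, $1\le q<n/4$ and $\varepsilon>0$. There is an increasing diffeomorphism $\phi$ of $\mathbb R$, equal to the identity on $[0,\infty)$, such that $\|(\phi\circ f)^-\|_q<\varepsilon$ and (P) has no solution for $\phi\circ f$.*

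Let $\Lambda(g)$ be the supremum of the constants which can replace $\lambda(g)$ in Theorem 1.2.

**Corollary 1.6** *(a) On every manifold as in Theorem 1.2 we have $0<\lambda(g)\le\Lambda(g)<\infty$.*

*(b) Let $f$ be a positive Morse function on $\mathbb S^5$ with $\Delta f\neq0$ at its critical points, and let $1\le q<5/4$. There are smooth functions $b\ge0$, arbitrarily small in $L^q$, such that (P) has no solution for $f-b$. Hence the exponent in Theorem 1.4 cannot be lowered.*

We do not determine the exact value of $\Lambda(g)$, and we do not claim that $\eta_n$ is optimal.

The proof of Theorem 1.1 uses the path of metrics of [13]. In that paper the scalar curvature stays positive along the path. Here it need not, and we show instead that the $L^{n/2}$ norm of its negative part cannot cross a certain value. The test functions for Theorem 1.2 are of the dual type used in [14]. The blow up analysis follows the Pohozaev scheme of Schoen and Li, see [19] and [7], with a radius of influence as in [8].

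The obstruction behind Theorem 1.5 is the classical fact that a Riesz potential of order larger than two of a nonzero positive measure cannot be constant on a ball [17]. A related loss of positivity for biharmonic Green functions near small holes is discussed in [11].

The paper is organized as follows. In Section 2 we prove Theorem 1.1. Section 3 contains the existence results, the blow up analysis and the nonexistence results. The Appendix collects the known facts which we use.

## 2 Estimates for the negative part of the scalar curvature

Set $k=\frac{n-2}2$ and

$$\gamma_1=\frac{8(n-4)}{(n-2)^2},\qquad \gamma_2=\frac{n^2-4}{2n}-k\gamma_1=\frac{n^3-10n^2+28n+8}{2n(n-2)}>0 .$$

Then $\eta_n=\frac N2\cdot\frac{\gamma_1^2}{4\gamma_2}$. For a positive $u\in C^4(M)$, let $\hat J$ and $\hat Q$ be the curvatures of $\hat g=u^{4/N}g$, and put

$$X(u)=\|\hat J^-\|_{L^{n/2}(\hat g)} .$$

**Lemma 2.1** *For every positive $u\in C^4(M)$,*

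$$\gamma_1Y\,X(u)\le\|\hat Q^-\|_{L^{n/4}(\hat g)}+\gamma_2X(u)^2 .$$

PROOF All integrals and derivatives are taken in the metric $\hat g$. Since $|\hat A|^2\ge\hat J^2/n$,

$$-\Delta\hat J\le\hat Q^-+\frac{n^2-4}{2n}\hat J^2 .$$

Let $w=\hat J^-$ and $\varphi_\varepsilon=(w+\varepsilon)^{k/2}-\varepsilon^{k/2}$. Multiply the inequality by the nonnegative Lipschitz function $\xi_\varepsilon=(w+\varepsilon)^{k-1}-\varepsilon^{k-1}$. Since $4(k-1)/k^2=\gamma_1$, we get

$$\gamma_1\int|\nabla\varphi_\varepsilon|^2\le\int\xi_\varepsilon\Big(\hat Q^-+\frac{n^2-4}{2n}w^2\Big).$$

The function $\varphi_\varepsilon$ vanishes where $\hat J\ge0$. The conformal invariance of $Y$ therefore gives

$$\int|\nabla\varphi_\varepsilon|^2\ge Y\|\varphi_\varepsilon\|^2_{2n/(n-2)}+k\int w\varphi_\varepsilon^2 .$$

Let $\varepsilon\to0$ and apply Hölder's inequality to $\int\hat Q^-w^{k-1}$. The exponents $\frac{kn}{n-2}$, $k+1$ and $\frac{(k-1)n}{n-4}$ all equal $\frac n2$. With $X=X(u)$ we obtain

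$$\gamma_1YX^k+k\gamma_1X^{k+1}\le\|\hat Q^-\|_{n/4}X^{k-1}+\frac{n^2-4}{2n}X^{k+1}.$$

If $X>0$, divide by $X^{k-1}$. If $X=0$ there is nothing to prove. ∎

**Lemma 2.2** *Let $u_j\in C^4(M)$ be positive, with $X(u_j)\le\frac{\gamma_1Y}{2\gamma_2}$. If $u_j\to u$ in $C^2(M)$, then $u>0$ or $u\equiv0$.*

PROOF Assume $u\not\equiv0$. We now work in the metric $g$. Put $v_j=u_j^{(n-2)/N}$. The transformation law of the scalar curvature gives

$$\Delta v_j\ge-(W_j+kJ)v_j,\qquad W_j\ge0,\qquad\|W_j\|_{n/2}=kX(u_j). \tag{2}$$

Multiplying (2) by $v_j^{-1}$ shows that $\int|\nabla\log v_j|^2\le C$. Moreover $\log v_j$ is bounded on a fixed open set, so it is bounded in $L^2(M)$ by the Poincaré inequality.

Next let $\psi_j=v_j^{-N/4}$ and multiply (2) by $v_j^{-N/2-1}$. This gives

$$\gamma_3\int|\nabla\psi_j|^2\le\int(W_j+kJ)\psi_j^2,\qquad\gamma_3=\frac{8(n-2)}{(n-4)^2},$$

and therefore

$$\Big(\gamma_3-\frac{k\gamma_1}{2\gamma_2}\Big)Y\,\|\psi_j\|^2_{2n/(n-2)}\le C\|\psi_j\|_2^2 .$$

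The coefficient on the left is positive exactly when $4\gamma_2(n-2)^2>(n-4)^3$. This holds because $2(n-2)>n$ and $n^3-10n^2+28n+8>(n-4)^3$.

By the bound on $\log v_j$, the measure of $\{\psi_j>T\}$ tends to $0$ as $T\to\infty$, uniformly in $j$. Since

$$\|\psi_j\|_2\le CT+|\{\psi_j>T\}|^{1/n}\|\psi_j\|_{2n/(n-2)},$$

the sequence $\psi_j$ is bounded in $L^{2n/(n-2)}$. Now $\psi_j^{2n/(n-2)}=u_j^{-n/2}$, so $\int u^{-n/2}<\infty$ by Fatou's lemma. If $u(z)=0$, then $u\le C\,\mathrm{dist}(\cdot,z)^2$ and this integral diverges. Hence $u>0$. ∎

PROOF OF THEOREM 1.1 Suppose $\min u\le0$. Let $u_t=1-t+tu$, and let $t_0\in(0,1]$ be the first time at which $\min u_t=0$. Since $P1>0$ and $V\ge0$,

$$Pu_t\ge-tVu\ge-Vu_t .$$

For $t<t_0$ the metric $\hat g=u_t^{4/N}g$ thus has $\hat Q^-\le\frac2NVu_t^{1-p}$, and

$$\|\hat Q^-\|_{L^{n/4}(\hat g)}\le\frac2N\|V\|_{n/4}<\frac{\gamma_1^2Y^2}{4\gamma_2}.$$

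By Lemma 2.1, $X(u_t)$ never equals $\frac{\gamma_1Y}{2\gamma_2}$. It is continuous on $[0,t_0)$ and vanishes at $t=0$, so it stays below this value. Lemma 2.2 then gives $u_{t_0}\equiv0$. Hence $u$ is a nonpositive constant, and $(P1+V)u\ge0$ forces $u\equiv0$. ∎

## 3 Applications

We write $G$ for the Green function of $P$, and $G\mu=\int G(\cdot,y)\,d\mu(y)$. In $\mathbb R^n$ we write $I\mu=c_n\int|\cdot-y|^{-N}d\mu(y)$, where $c_n|x|^{-N}$ is the fundamental solution of $\Delta^2$. We set $E(u)=\int uPu$. The facts labelled (G1), (G2), (E1) and (E2) are stated in the Appendix.

### 3.1 Existence results on non-spherical manifolds

Let $f$ be as in Theorem 1.2, normalized by $\max f=1$. Consider the conformally invariant number

$$s=\sup\Big\{\int fu_+^{p+1}\ :\ u\in H^2(M),\ E(u)=1\Big\}.$$

**Lemma 3.1** *We have $s>S^{-n/N}$.*

PROOF Use a metric adapted to the given maximum point, as in (G2). Let $B$ be a small ball centered there, on which $f>0$. For $x,y\in B$,

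$$G(x,y)=c_n\,\mathrm{dist}(x,y)^{-N}+H(x,y),$$

where $H$ is continuous and $H(0,0)=\alpha>0$. In the flat case $H$ is smooth. For $n=5$ we have $P(c_5\,\mathrm{dist}(\cdot,y)^{-1})=\delta_y+O(\mathrm{dist}(\cdot,y)^{-3})$, and the potential of the error term is continuous.

Let $U$ be the positive radial solution of $\Delta^2U=U^p$ in $\mathbb R^n$ with $U(0)=1$. Then $U=I(U^p)$ and $E_0:=\int U^{p+1}=S^{n/4}$. Set

$$\psi=\big(\rho^{-N/2}U(x/\rho)\big)^p\,1_B,\qquad u=G\psi>0 .$$

As $\rho\to0$,

$$E(u)=\int\psi u=E_0+\Big(\alpha\big(\textstyle\int U^p\big)^2+o(1)\Big)\rho^N .$$

Indeed, the truncation to $B$ costs $O(\rho^n)$. For $n=5$, replacing the distance and the volume element by the Euclidean ones costs $O(\rho^2)$.

Since $1-f=O(|x|^{N+1})$, Hölder's inequality gives

$$E(u)^{p+1}\le\int_Bfu^{p+1}\Big(\int_Bf^{-1/p}\psi^{\frac{p+1}p}\Big)^p=\big(E_0^p+O(\rho^{N+1})\big)\int_Bfu^{p+1}.$$

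Outside $B$ we have $u^{p+1}=O(\rho^n)$. Hence, for $\rho$ small,

$$s\ge E(u)^{\frac{p+1}2}E_0^{-p}-O(\rho^{N+1})>E_0^{\frac{1-p}2}=S^{-n/N}.\qquad∎$$

PROOF OF THEOREM 1.2 Let $u_j\rightharpoonup u$ be a maximizing sequence, and put $\theta=E(u)\le1$. Then $E(u_j-u)\to1-\theta$. The Brezis–Lieb lemma [4] and the asymptotically sharp Sobolev inequality [6] give

$$s\le s\,\theta^{n/N}+S^{-n/N}(1-\theta)^{n/N}.$$

By Lemma 3.1 this forces $\theta=1$. So $u$ is a maximizer, and $Pu=s^{-1}fu_+^p$. By the regularity theory for critical equations [6], [10], $u\in C^4(M)$.

Put $V=s^{-1}f^-u_+^{p-1}$. Then $Pu+Vu=s^{-1}f^+u_+^p\ge0$. By (1) and Lemma 3.1,

$$\|V\|_{n/4}\le s^{-1}\lambda(g)\|u\|_{p+1}^{p-1}<\lambda(g)\,S^{n/N}\,Y_4^{-4/N}=\eta_nY^2 .$$

Theorem 1.1 gives $u>0$, and a multiple of $u$ solves (P). ∎

PROOF OF COROLLARY 1.3 Let $\omega=|\mathbb S^5|$. By the sharp Sobolev inequalities on the sphere [2], constants realize $Y$ and $Y_4$ on $\mathbb{RP}^5$. Thus

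$$Y=\tfrac{15}4(\omega/2)^{2/5},\qquad Y_4=\tfrac{105}{16}(\omega/2)^{4/5},\qquad S=\tfrac{105}{16}\,\omega^{4/5}.$$

Since $\eta_5=\frac{80}{621}$, we find $\lambda(g)=\frac{25}{1449}>\frac1{58}$. Apply Theorem 1.2 on $\mathbb{RP}^5$. ∎

### 3.2 Existence results by degree theory

PROOF OF THEOREM 1.4 For $w\in\overline{\mathcal O}_R$, let $z=z(w)$ minimize the strictly convex functional

$$\frac12E(z)+\frac1{p+1}\int b\,(w-z)_+^{p+1}$$

on $H^2(M)$. Then $Pz=b(w-z)_+^p$, so $z\ge0$ by (G1). It follows that

$$(w-z)_+\le R,\qquad E(z)=\int b\,(w-z)_+^p\,z\le R^{p+1}\|b\|_1 .$$

By elliptic estimates and uniqueness, $z$ depends continuously on $w$. Hence $K_b(w)=G(f(w-z)_+^p)$ is a compact map into $C^0(M)$, and

$$\|K_b(w)-K_0(w)\|_\infty\le C\|\min(z,R)\|_{n}\to0\quad\text{as }\|b\|_1\to0,$$

uniformly in $w$. For $\|b\|_{n/4}$ small the degree of $w-K_b(w)$ is therefore nonzero, and $K_b$ has a fixed point $w$.

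The function $u=w-z$ is of class $C^4$ and solves $Pu=(f-b)u_+^p$. It is not identically zero, because $w>0$. With $V=bu_+^{p-1}$ we have $Pu+Vu\ge0$ and $\|V\|_{n/4}\le R^{p-1}\|b\|_{n/4}$. So $u>0$ by Theorem 1.1 if $\varepsilon$ is small. ∎

### 3.3 Blow up analysis

From now on $f$ is admissible, and $Z$ is the finite set of its absolute minima. These are nondegenerate. So there is $L>1$ such that, for small $r$, the maximum of $f$ on $\bigcup_{z\in Z}\overline B_r(z)$ is smaller than its minimum outside $\bigcup_{z\in Z}B_{Lr}(z)$.

Let $r_i\to0$ and $t_i=r_i^{-4}|\log r_i|$. Choose increasing diffeomorphisms $\phi_i$, equal to the identity on $[0,\infty)$, such that $h_i=\phi_i\circ f$ satisfies

$$h_i\ge-2t_i\ \text{ on }M,\qquad h_i\le-t_i\ \text{ on }\bigcup_ZB_{r_i}(z),\qquad h_i\ge-r_i\ \text{ outside }\bigcup_ZB_{Lr_i}(z). \tag{3}$$

Then $\|h_i^-\|_q\to0$ for $1\le q<n/4$. To prove Theorem 1.5 we suppose that for every $i$ there is a solution

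$$Pu_i=h_iu_i^p,\qquad u_i>0,$$

and we look for a contradiction. We pass to subsequences without comment. Put

$$\nu_i^\pm=h_i^\pm u_i^p\,dv,\qquad\nu_i=\nu_i^+-\nu_i^-,\qquad m_i=\nu_i^+(M).$$

By (G1) we have $u_i\le G\nu_i^+$ and $\|u_i\|_1\le Cm_i$.

We first study the region $\{f>0\}$, where $h_i=f$. Let $\chi$ be a cut off function supported there. For $l$ large,

$$\int fu_i^p\chi^l=\int u_iP(\chi^l)\le C\Big(\int u_i^p\chi^l\Big)^{1/p}.$$

Hence, for every ball $\Omega\Subset\{f>0\}$,

$$\int_\Omega u_i^p\le C,\qquad u_i=G(1_\Omega\nu_i)+e_i,\qquad e_i\text{ bounded in }C^1_{loc}(\Omega). \tag{4}$$

The last bound holds because $Pe_i=0$ in $\Omega$ and $e_i$ is bounded in $L^1(\Omega)$.

Let $x_i\to\bar x$ with $f(\bar x)>0$. We work in a metric adapted to $\bar x$ and in normal coordinates centered at $x_i$. This multiplies $u_i$, $\nu_i$ and $G$ by fixed positive functions, and we keep the same notation. Fix $\sigma_0>0$ small, depending on $\bar x$.

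**Definition 3.2** *Let $\rho_i=u_i(x_i)^{-2/N}$ and $0<\sigma_i\le\sigma_0$. We call $(x_i,\sigma_i)$ a blow up sequence if $\sigma_i/\rho_i\to\infty$ and $u_i\le C\rho_i^{-N/2}$ on $B_{2\sigma_i}$.*

For such a sequence, $\rho_i^{N/2}u_i(\rho_i\,\cdot)$ converges in $C^4_{loc}(\mathbb R^n)$ to a solution of $\Delta^2U=f(\bar x)U^p$ with $U(0)=1$. By (4) and Fatou's lemma, $U\ge f(\bar x)I(U^p)>0$. By Lin's classification [20], $U$ is a bubble, that is, a function of the form $c(1+\kappa|y-y_0|^2)^{-N/2}$. In particular

$$|y|^NU(y)\to a:=c_nf(\bar x)\int U^p\quad\text{as }|y|\to\infty.$$

Fix $K>\sup(1+|y|)^NU(y)$, so that $K>a$. Let $d_i$ be the largest number in $(0,\sigma_i]$ for which

$$u_i(x)\le K\rho_i^{N/2}(\rho_i+|x|)^{-N}\quad\text{on }B_{d_i}. \tag{5}$$

Then $d_i/\rho_i\to\infty$. By (E1), the functions

$$v_i(y)=\rho_i^{-N/2}d_i^{N}u_i(d_iy)$$

converge in $C^3_{loc}(B_1\setminus\{0\})$ to a limit $v$.

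**Lemma 3.3** *(a) We have $|\nabla f(x_i)|\le C\rho_i^Nd_i^{-N-1}+o(1)$.*

*(b) Suppose that $v=a|y|^{-N}+W+O(|y|)$ near $0$, where $W$ is a constant and the expansion can be differentiated three times. Then $W=0$.*

PROOF We drop the index $i$. On $B_{\sigma_0}$,

$$|\nabla f(x)-\nabla f(0)|\le\tfrac12|\nabla f(0)|+C|x|^N. \tag{6}$$

This is clear if $n=5$ or $\nabla f(\bar x)\ne0$. Otherwise it follows from ii) and Young's inequality.

By (5) and Schauder estimates, $|\nabla^ju|\le C\rho^{N/2}(\rho+|x|)^{-N-j}$ on $B_{d/2}$ for $j\le4$. Also

$$\int_{B_{d/2}}u^{p+1}\ge c,\qquad\int_{B_d}|x|^ju^{p+1}\le C\rho^j\quad(0\le j<n).$$

In coordinates the equation reads $\Delta_0^2u=fu^p+\mathcal E$, where $\Delta_0$ is the Euclidean Laplacian. Here $\mathcal E=0$ in the flat case, and $|\mathcal E|\le C\rho^{1/2}(\rho+|x|)^{-3}$ if $n=5$.

Apply (11) on $B_{d/2}$ and use (6). We get

$$|\nabla f(0)|\le C\rho^Nd^{-N-1}+C\int_{B_{d/2}}|\mathcal E||\nabla u|\le C\rho^Nd^{-N-1}+C\rho^N|\log\rho| .$$

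This proves (a). Together with (6) it also gives

$$\int_{B_d}|x||\nabla f|u^{p+1}\le C\rho|\nabla f(0)|+C\rho^{N+1}=o\big((\rho/d)^N\big).$$

Now apply (12) on $B_{\theta d}$, with $\theta<1/2$ fixed. The term containing $\mathcal E$ is $O(\theta d\rho)$ when $n=5$. The boundary term containing $u^{p+1}$ is $O((\rho/\theta d)^n)$. By scaling, $\mathcal B_{\theta d}(u)=(\rho/d)^N\mathcal B_\theta(v_i)$.

Dividing by $(\rho/d)^N$ and letting $i\to\infty$, we find $|\mathcal B_\theta(v)|\le C\theta$. Then (b) follows from (13). ∎

**Lemma 3.4** *Suppose that $u_i=G\tau_i+e_i$ on $B_{\sigma_i}$, where $\tau_i$ is a nonnegative measure equal to $\nu_i$ on $B_{\sigma_i}$, and $\|e_i\|_{C^1(B_{\sigma_i})}\le C\rho_i^{N/2}d_i^{-N}$. Then $d_i/\sigma_i$ does not tend to $0$.*

PROOF Suppose it does. By the maximality of $d_i$, there are points $y_i$ with $|y_i|=1$ and $v_i(y_i)\to K$. The contribution of $e_i$ to $v_i$ converges locally uniformly to a constant.

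Let $\mu_i$ be the measure $\rho_i^{-N/2}\tau_i$, viewed in the metric $d_i^{-2}g$. By (5), its restriction to $B_1$ tends to $(a/c_n)\delta_0$. Since $v_i(y_i)$ is bounded, (G1) gives $\int(1+|y|)^{-N}d\mu_i\le C$, where $|y|$ is the rescaled distance to $x_i$. The part of $\mu_i$ outside $B_T$ therefore has a bounded potential, whose gradient is $O(1/T)$ on any fixed compact set.

Letting $i\to\infty$ and then $T\to\infty$, we obtain

$$v_i\to v=a|y|^{-N}+I\mu+c\quad\text{in }L^1_{loc}(\mathbb R^n).$$

Here $\mu\ge0$ is supported in $\{|y|\ge1\}$, $I\mu(0)<\infty$, and $c$ is a constant. The averages of $I\mu$ on large balls tend to $0$, and $v\ge0$, so $c\ge0$. Lemma 3.3 (b) gives $I\mu(0)+c=0$. Hence $\mu=0$ and $c=0$.

It follows that $\int u_i^p=o(\rho_i^{N/2})$ on $B_{2d_i}\setminus B_{d_i/2}$. Since $u_i\le C\rho_i^{-N/2}$ there, $\int u_i^{p+1}\to0$ on this annulus. By (E2) and (E1), $v_i\to v$ uniformly on $\{|y|=1\}$. This gives $K=a$, a contradiction. ∎

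### 3.4 A priori estimates

**Proposition 3.5** *The sequence $u_i$ is locally bounded in $\{f>0,\ \nabla f\neq0\}$.*

PROOF Otherwise there is a closed ball $\overline B_s(x_0)$ in this set such that $u_i$ is unbounded on $B_{s/2}(x_0)$. Let $x_i$ maximize $(s-\mathrm{dist}(\cdot,x_0))^Nu_i$ on the ball. Take $\sigma_i$ to be a small fixed multiple of $s-\mathrm{dist}(x_i,x_0)$. We obtain a blow up sequence with $\rho_i^{1/2}/\sigma_i\to0$.

Since $\nabla f(\bar x)\ne0$, Lemma 3.3 (a) gives $d_i\le C\rho_i^{N/(N+1)}\le C\rho_i^{1/2}$. Thus $d_i/\sigma_i\to0$ and $\rho_i^{N/2}d_i^{-N}\ge c$. In view of (4), this contradicts Lemma 3.4. ∎

Near the zero set of $f$ we use a Pohozaev identity for the field $\nabla f$. This field is not conformal, but the resulting error can be absorbed because $f$ is small there.

**Proposition 3.6** *There is $\delta>0$ such that*

$$\|u_i\|_{H^2(\{f<\delta\})}\le Cm_i,\qquad m_i\le C,\qquad\nu_i^-(M)=o(m_i^p).$$

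PROOF We drop the index $i$. Take $\delta$ so small that $|\nabla f|^2\ge c_0>0$ on $\{0\le f\le3\delta\}$, with $c_0$ independent of $\delta$. Put $\ell=\min(1,m)$. By Proposition 3.5 and (E1), the $C^3$ norm of $u$ on $\{\delta\le f\le2\delta\}$ is at most $C_\delta\ell$.

Let $\zeta$ be a cut off function equal to $1$ on $\{f\le\delta\}$ and to $0$ on $\{f\ge2\delta\}$, and set $w=\zeta u$. Then $Pw-hw^p$ is supported in $\{\delta\le f\le2\delta\}$, where it is bounded by $C_\delta\ell$.

Let $F=\int_{\{f>0\}}w^{p+1}$. Multiplying by $w$ and using the coercivity of $P$,

$$c\|w\|_{H^2}^2+\int h^-w^{p+1}\le2\delta F+C_\delta\ell^2. \tag{7}$$

Next multiply by $\nabla f\cdot\nabla w$. Integration by parts gives

$$\Big|\int Pw\,(\nabla f\cdot\nabla w)\Big|\le C\|w\|^2_{H^2},$$

because the only term with third derivatives of $w$ is $\int\Delta w\,\nabla f\cdot\nabla\Delta w=\frac12\int\Delta f\,(\Delta w)^2$. Integrating by parts in $\int hw^p\,\nabla f\cdot\nabla w$ as well, and using (7), we get

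$$\int(\nabla f\cdot\nabla h)\,w^{p+1}\le C\|w\|_{H^2}^2+C\int|h|w^{p+1}+C_\delta\ell^2\le C\delta F+C_\delta\ell^2,$$

with $C$ independent of $\delta$. Since $\nabla f\cdot\nabla h=\phi'(f)|\nabla f|^2\ge0$, the left side is at least $c_0F$.

Fix $\delta$ with $C\delta<c_0/2$. Then $F\le C\ell^2$, and (7) gives $\|w\|_{H^2}\le C\ell$. This is the first estimate. Combined with (4) and the Sobolev inequality, it gives $m\le C$.

Outside the balls $B_{Lr}(z)$, the mass of $\nu^-$ is at most $r\int_{\{f<0\}}u^p\le Crm^p$. On these balls $u\le G\nu^+\le Cm$, while $\int h^-\to0$. This proves the last estimate. ∎

**Proposition 3.7** *The sequence $u_i$ is bounded on $\{f\ge\delta\}$, and $m_i\ge c>0$.*

PROOF Suppose that the maximum of $u_i$ on $\{f\ge\delta\}$ tends to infinity, and let it be attained at $x_i\to\bar x$. By Proposition 3.5, $\bar x$ is a critical point of $f$. So $f(\bar x)>3\delta$, and $(x_i,\sigma_0)$ is a blow up sequence.

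By Proposition 3.6, $G\nu_i^-=o(m_i)$ in $C^1$ near $\bar x$, whereas $G\nu_i^+\ge cm_i$. Evaluating (5) at $|x|=d_i$ gives $m_i\le C\rho_i^{N/2}d_i^{-N}$. Lemma 3.4, with $\tau_i=\nu_i^+$, now shows that $d_i\ge c$. Consequently $m_i\le C\rho_i^{N/2}$, and

$$\rho_i^{-N/2}\nu_i\rightharpoonup(a/c_n)\delta_{\bar x}+\tau,$$

where $\tau\ge0$ vanishes near $\bar x$. The limit $v$ is a rescaling of the potential of this measure. By (G2) and Lemma 3.3 (b),

$$(a/c_n)\,\alpha+G\tau(\bar x)=0 .$$

In cases i) and ii) this is impossible, since $\alpha>0$.

In case iii) we conclude that $\tau=0$. Here $n=5$ and $p=9$. We use stereographic coordinates centered at $\bar x$, in which $G(x,y)=c_5|x-y|^{-1}$. Since $u_i\le C\rho_i^{-1/2}$ on $\{f\ge\delta/2\}$ and $\tau=0$, the integral of $u_i^{10}$ tends to $0$ on compact subsets of $\{f\ge\delta/2\}\setminus\{\bar x\}$.

By (E2) and (E1), $u_i\le Cm_i$ on compact subsets of $\{f\ge\delta\}\setminus\{\bar x\}$. With Proposition 3.6, this shows that $|\nu_i|$ has mass $O(m_i^9)$ outside any fixed neighborhood of $\bar x$.

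Let $\chi$ be a cut off function equal to $1$ near $\bar x$ and supported where (5) holds. Then $u_i=I(\chi\nu_i)+O(m_i^9)$ in $C^1$ on the support of $\chi$. The symmetry and the homogeneity of the kernel give

$$\int\nabla I(\chi\nu_i)\,\chi\,d\nu_i=0,\qquad\int\Big(x\cdot\nabla+\frac12\Big)I(\chi\nu_i)\,\chi\,d\nu_i=0 .$$

Replace $I(\chi\nu_i)$ by $u_i$ and integrate by parts. Since $m_i^{10}\le C\rho_i^5$, we find

$$\int\chi\,\nabla f\,u_i^{10}=O(\rho_i^5),\qquad\int\chi\,x\cdot\nabla f\,u_i^{10}=O(\rho_i^5). \tag{8}$$

The first relation and (5) give $|\nabla f(x_i)|\le C\rho_i$, so $|x_i|\le C\rho_i$ by nondegeneracy. Hence $\rho_i^{1/2}u_i(\rho_i\,\cdot)$ converges to a bubble $\tilde U$, and it is dominated by $C(1+|y|)^{-1}$. Dividing the two relations in (8) by $\rho_i$ and $\rho_i^2$, we obtain

$$\int\nabla^2f(\bar x)\,y\ \tilde U^{10}=0,\qquad\int\nabla^2f(\bar x)(y,y)\ \tilde U^{10}=0 .$$

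The first identity says that $\tilde U$ is centered at $0$. The second then gives $\Delta f(\bar x)=0$, contrary to iii). This proves the upper bound.

Finally, the equation and the Sobolev inequality give $E(u_i)\ge c$. By the upper bound and Proposition 3.6,

$$c\le E(u_i)\le\int f^+u_i^{p+1}\le C(m_i+m_i^{p+1}).$$

Hence $m_i$ is bounded away from $0$. ∎

### 3.5 Nonexistence results

PROOF OF THEOREM 1.5 Fix $z\in Z$, and split $\nu_i^-=\nu_i'+\nu_i''$, where $\nu_i'$ is the restriction to $B_{Lr_i}(z)$. Then

$$u_i=G\nu_i^+-G\nu_i''-G\nu_i' .$$

Near $z$, the first term is bounded in $C^1$. By Proposition 3.7, its value at $z$ tends to some $A_0>0$. The measure $\nu_i''$ has total mass $o(1)$ and density $O(r_i)$ near $z$. So the second term tends to $0$ uniformly near $z$.

Since $u_i(z)>0$, we have $G\nu_i'(z)\le C$. By (G1),

$$\nu_i'(M)\le Cr_i^N. \tag{9}$$

Thus the measures $r_i^{-N}\nu_i'$, dilated by $r_i^{-1}$, converge to a finite measure $\mu\ge0$ on $\overline B_L$, and

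$$u_i(\exp_z(r_i\,\cdot))\to A_0-I\mu\quad\text{in }L^1_{loc}(\mathbb R^n).$$

On the other hand, (3) and (9) give

$$r_i^{-n}\int_{B_{r_i}(z)}u_i^p\le\frac C{t_ir_i^4}\to0 .$$

Hence $I\mu=A_0>0$ almost everywhere in $B_1$, and in particular $\mu\ne0$. But then

$$\Delta I\mu=2Nc_n\int|\cdot-y|^{2-n}\,d\mu(y)>0, \tag{10}$$

so $I\mu$ cannot be constant on a ball.

This contradiction applies to every subsequence. Therefore (P) has no solution for $h_i$ when $i$ is large. ∎

PROOF OF COROLLARY 1.6 (a) Take a Morse function which changes sign and has $0$ as a regular value. If $n=5$, it is admissible.

If $n\ge6$, we modify it near each critical point $z$ where it is positive. In a Morse chart it equals $f(z)+q(x)$, with $q$ a nondegenerate quadratic form. Compose it with $x\mapsto\psi(|x|)x$, where $\psi$ is smooth and nondecreasing, equals $|x|^{2l}$ near $0$, and equals $1$ outside a small ball. No new critical point appears, and near $z$ the function becomes $f(z)+|x|^{4l}q(x)$. So ii) holds with $\beta=4l+2\ge n-3$ for $l$ large.

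In both cases the function $\phi\circ f$ of Theorem 1.5 satisfies every hypothesis of Theorem 1.2 except (1), and (P) has no solution for it. Hence $\Lambda(g)<\infty$.

(b) Let $B$ be a small ball whose closure contains no critical point of $f$. Subtract from $f$ a nonnegative function supported in $B$, so that the result $f_1$ changes sign. The zeros and the new critical points of $f_1$ lie in a compact subset of $\{f_1<f\}$. After a generic small perturbation there, $f_1$ is admissible.

Let $\phi$ be given by Theorem 1.5, and set $b=f-\phi\circ f_1$. Then $b\ge0$ is smooth, (P) has no solution for $f-b$, and $\|b\|_q\le\|f\|_{L^q(B)}+\varepsilon$. The right side can be made arbitrarily small. ∎

**Remark 3.8** If $f$ is an even admissible function on $\mathbb S^5$, then $\phi\circ f$ is even too. So Corollary 1.3 is false without a bound on $\min f$, even if solutions which are not even are allowed.

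## 4 Appendix

### 4.1 The Green function

The following facts hold under (H) and are conformally covariant. Positivity, the expansion and the positive mass theorem are proved in [13, Section 2]; see also [15] and [14].

**(G1)** The operator $P$ is coercive on $H^2(M)$. Its Green function satisfies

$$C^{-1}\mathrm{dist}^{-N}\le G\le C\,\mathrm{dist}^{-N},\qquad|\nabla G|\le C\,\mathrm{dist}^{-N-1},$$

and $\mathrm{dist}^N\,G\to c_n$ at the diagonal.

**(G2)** Let $n=5$ or $g$ be locally conformally flat, and let $z\in M$. There is a conformal metric, flat near $z$ in the second case, in whose normal coordinates

$$G(z,x)=c_n|x|^{-N}+\alpha+O(|x|).$$

The expansion can be differentiated four times. Moreover $\alpha\ge0$, with equality only if $(M,g)$ is conformal to the round sphere. We call such a metric *adapted to* $z$.

### 4.2 Local elliptic estimates

**(E1)** If $Pu=Vu$ in a ball $B_s$ and $|V|\le Cs^{-4}$, then on $B_{s/2}$

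$$\sum_{j\le3}s^j|\nabla^ju|\le Cs^{-n}\int_{B_s}|u|,$$

together with the corresponding $C^{3,\alpha}$ bound. This is the standard interior estimate.

**(E2)** There is $\varepsilon_0>0$ with the following property. If $Pu=hu^p$ in $B_s$, with $u>0$, $|h|\le C$ and $\int_{B_s}u^{p+1}\le\varepsilon_0$, then $u\le Cs^{-N/2}$ on $B_{s/2}$.

To see this, rescale around a maximum point of $(s-|x|)^{N/2}u$. If this maximum is large, we obtain a solution which is bounded on a unit ball and equals $1$ at its center. By (E1), its $L^{p+1}$ norm is bounded below.

### 4.3 Pohozaev-type identities

Let $u>0$ solve $\Delta_0^2u=fu^p+\mathcal E$ in $\overline B_s\subset\mathbb R^n$. Multiplying by $\nabla u$ and by $x\cdot\nabla u+\frac N2u$, and integrating by parts, one finds

$$\mathcal T_s(u)=-\frac1{p+1}\int_{B_s}\nabla f\,u^{p+1}+\int_{B_s}\mathcal E\,\nabla u+O\Big(\int_{\partial B_s}u^{p+1}\Big), \tag{11}$$

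$$\mathcal B_s(u)=-\frac1{p+1}\int_{B_s}x\cdot\nabla f\,u^{p+1}+\int_{B_s}\mathcal E\Big(x\cdot\nabla u+\frac N2u\Big)+O\Big(s\int_{\partial B_s}u^{p+1}\Big). \tag{12}$$

Here $\mathcal T_s$ and $\mathcal B_s$ are the boundary terms produced by $\Delta_0^2u$. They are integrals over $\partial B_s$ of quadratic expressions in the derivatives of $u$ of order at most three, and

$$|\mathcal T_s(u)|\le C\int_{\partial B_s}\big(|\nabla u||\nabla^3u|+|\nabla^2u|^2\big),\qquad\mathcal B_{\theta d}(u)=d^N\mathcal B_\theta(u(d\,\cdot)).$$

The explicit form of $\mathcal B_s$ is given, with the opposite sign, in [7, Proposition 4.1]. It vanishes on $|y|^{-N}$. If $v=a|y|^{-N}+W+O(|y|)$, with three derivatives, only the cross term between the first two summands survives as $\theta\to0$. As in [7, Corollary 4.2],

$$\lim_{\theta\to0}\mathcal B_\theta(v)=\frac N{2c_n}\,aW. \tag{13}$$

## References

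[1] Bahri A., Coron J.M., The scalar-curvature problem on the standard three-dimensional sphere, J. Funct. Anal. 95 (1991), 106–172.

[2] Beckner W., Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality, Ann. of Math. 138 (1993), 213–242.

[3] Benalili M., Existence and multiplicity of solutions to elliptic equations of fourth order on compact manifolds, arXiv:0710.0129.

[4] Brezis H., Lieb E., A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[5] Chen W., Li C., A priori estimates for prescribing scalar curvature equations, Ann. of Math. 145 (1997), 547–564.

[6] Djadli Z., Hebey E., Ledoux M., Paneitz-type operators and applications, Duke Math. J. 104 (2000), 129–169.

[7] Djadli Z., Malchiodi A., Ould Ahmedou M., Prescribing a fourth order conformal invariant on the standard sphere, Part II: blow up analysis and applications, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 387–434. Statements are numbered as in the arXiv version.

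[8] Druet O., Hebey E., Robert F., *Blow-up Theory for Elliptic PDEs in Riemannian Geometry*, Princeton University Press, 2004.

[9] Escobar J., Schoen R., Conformal metrics with prescribed scalar curvature, Invent. Math. 86 (1986), 243–254.

[10] Esposito P., Robert F., Mountain pass critical points for Paneitz–Branson operators, Calc. Var. Partial Differential Equations 15 (2002), 493–517.

[11] Grunau H.-C., Robert F., Uniform estimates for polyharmonic Green functions in domains with small holes, arXiv:1210.2248.

[12] Gursky M.J., Hang F., Lin Y.-J., Riemannian manifolds with positive Yamabe invariant and Paneitz operator, Int. Math. Res. Not. (2016), 1348–1367.

[13] Gursky M.J., Malchiodi A., A strong maximum principle for the Paneitz operator and a non-local flow for the Q-curvature, J. Eur. Math. Soc. 17 (2015), 2137–2173.

[14] Hang F., Yang P.C., Q-curvature on a class of manifolds with dimension at least 5, Comm. Pure Appl. Math. 69 (2016), 1452–1491.

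[15] Humbert E., Raulot S., Positive mass theorem for the Paneitz–Branson operator, Calc. Var. Partial Differential Equations 36 (2009), 525–531.

[16] Jin T., Li Y.Y., Xiong J., The Nirenberg problem and its generalizations: a unified approach, Math. Ann. 369 (2017), 109–151.

[17] Landkof N.S., *Foundations of Modern Potential Theory*, Springer-Verlag, 1972.

[18] Li M., On the positivity of Yamabe invariant and Paneitz operator, arXiv:2608.09279.

[19] Li Y.Y., Prescribing scalar curvature on $S^n$ and related problems, Part I, J. Differential Equations 120 (1995), 319–410.

[20] Lin C.S., A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$, Comment. Math. Helv. 73 (1998), 206–231.

[21] Moser J., On a nonlinear problem in differential geometry, in *Dynamical Systems* (M. Peixoto ed.), Academic Press, 1973, 273–280.

[22] Robert F., Positive solutions for a fourth order equation invariant under isometries, Proc. Amer. Math. Soc. 131 (2003), 1423–1431.
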